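\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\K}{\mathbb{K}}
\newcommand{\gva}{\mathcal{G}}
\newcommand{\sva}{\mathcal{P}}
\newcommand{\bl}{\bar{\lambda}}
\newcommand{\bm}{\bar{\mu}}
\newcommand{\bz}{\bar{z}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\trdeg}{trdeg}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{A Short Proof of the Rewriting Theorem\\ for Rational Invariants of a Group Action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Hubert and Kogan reads generators for the field of invariants of a
rational action off a reduced Gr\"obner basis, and rewrites every invariant in
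terms of them by normal forms. It applies to the ideal of the graph of the
action, with or without a cross-section. We give one short proof of both cases,
carried out in the ring generated by the coordinates over the field of
invariants. In that ring rewriting is a comparison of coordinates in a basis,
and the cross-section is handled by Krull's height theorem. The original
definition of a cross-section is slightly too wide. Our proof covers exactly
those cross-sections for which the statement is true.
\end{abstract}

\noindent{\bf Key words:} rational invariants, rational group actions,
cross-section, Gr\"obner basis, replacement invariants, Krull's height theorem.

\section{Introduction}

We give a short proof of the main theorem of Hubert and Kogan \cite{hk05,hk07}.
An algebraic group acts rationally on an affine space with coordinates $z$. The
graph of the action gives an ideal $O^e$ of $\K(z)[Z]$, to which one may add
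the ideal $P$ of a cross-section. The theorem says that the coefficients of the
reduced Gr\"obner basis of $O^e$, or of $O^e+P$, generate the field $F$ of
rational invariants. It also says that an invariant $p/q$ in lowest terms is
expressed in these generators by dividing a coefficient of the normal form of
$p$ by the matching coefficient for $q$. These are Theorems~2.13, 2.15, 3.5 and
3.6 of the preprint \cite{hk05}, whose definitions and numbering we use
throughout.

We work in the subring $B=F[z]$ of $\K(z)$. The standard monomials form a basis
of $B/PB$ over $F$, and normal forms are coordinates in this basis. An
invariant $f=p/q$ is thus the ratio of two proportional vectors, $p=fq$. The
only difficulty is to show that the vector $q$ is not zero. For $P=0$ this is
obvious. For a cross-section the reason is a count of equations: if $p$ and $q$
both vanished on it, they would serve as two of its $s$ local equations. In $B$
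they amount to one equation, and $s-1$ equations cannot isolate a point in
dimension $s$.

The statement needs one correction. The proof in \cite{hk05} uses the equality
$(O^e+P)\cap\K[Z]=P$, which does not follow from the definition of a
cross-section given there. The theorem can fail without it
(Example~\ref{ex:counter}). We prove the theorem whenever this equality holds,
and show that the equality is necessary. It always holds when generic orbits,
and not merely their closures, meet the cross-section.

For the graph alone the result goes back to M\"uller-Quade and Beth
\cite{mqb99} in the linear case, and Kemper \cite{kemper07} extended it to
irreducible varieties. The known arguments for that case are already brief, and
Section~\ref{sec:graph} only rearranges them. The simplification concerns the
complete theorem, with a cross-section. Its proof in \cite{hk05} goes through
the prime decomposition of the graph, specialization of Gr\"obner bases, the
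Jacobian criterion, and the way $p$ and $q$ transform under the group. The
shortest later proof that we know is Kemper's \cite[Section~1]{kemper16}, which
builds on \cite{kk12}. It requires a coordinate ring that is stable under the
group, so it does not extend to rational actions, as Kemper points out. It also
assumes a tameness condition, which has to be verified separately and which
some valid cross-sections violate (Example~\ref{ex:fixed}). Here all of this is
replaced by Lemma~\ref{lem:krull}, in which the group does not appear.

Section~\ref{sec:graph} introduces $B$ and proves the theorem for the graph.
Section~\ref{sec:cross} proves it for a cross-section and then examines the
hypothesis. The complete proof consists of Proposition~\ref{prop:relations},
Theorem~\ref{thm:coordinates}, Lemma~\ref{lem:krull} and
Theorem~\ref{thm:main}. In Section~\ref{sec:repl} we deduce the replacement
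property, and Section~\ref{sec:ex} contains two further examples.

\section{Graph of the action and relations over the invariants}
\label{sec:graph}

We recall the setting of \cite{hk05} and identify the ideal of the graph with
the ideal of relations among the coordinates over the field of invariants.
Rewriting then becomes linear algebra. The field $\K$ is algebraically closed,
of any characteristic.

\subsection{Rational action and its graph}

Let $\gva\subset\K^l$ be an algebraic group, not necessarily connected, with
radical ideal $G\subset\K[\lambda]$ and neutral element $e$. Let
$z=(z_1,\dots,z_n)$ and $Z=(Z_1,\dots,Z_n)$ be indeterminates. Barred letters
denote points. A \emph{rational action} on $\K^n$ is an $n$-tuple $g$ of
elements of $\K[\lambda,z][1/h]$, where $h(\bl,z)\neq0$ for every
$\bl\in\gva$, such that $g(e,\bz)=\bz$ for all $\bz$ and
\[ g(\bm,g(\bl,\bz))=g(\bm\cdot\bl,\bz) \]
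whenever $g$ is defined at $(\bl,\bz)$ and at $(\bm\cdot\bl,\bz)$. The further
condition on $h$ in \cite[Assumption~2.2(1)]{hk05} will not be needed.

A function $f\in\K(z)$ is a \emph{rational invariant} if
$f(g(\lambda,z))\equiv f(z)$ modulo $G$. These functions form a field
$F=\K(z)^G$. The \emph{ideal of the graph} is
\[ O=\bigl(G+(Z-g(\lambda,z))\bigr)\cap\K[z,Z], \]
the sum being formed in $\K[\lambda,z,Z][1/h]$. We write $O^e$ for its
extension to $\K(z)[Z]$ and $s$ for the dimension of $O^e$.

These definitions can be restated with field automorphisms. The map
$g(\bl,\cdot)$ is undone by $g(\bl^{-1},\cdot)$ on a dense open set, so it is
dominant. By the axioms, the substitutions $z\mapsto g(\bl,z)$ therefore form a
group $\Gamma$ of $\K$-automorphisms of $\K(z)$. As $G$ is radical, an element
of $\K[\lambda,z][1/h]$ is zero modulo $G$ exactly when it vanishes at
$\lambda=\bl$ for every $\bl\in\gva$. Hence $F$ is the fixed field of $\Gamma$,
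and
\begin{equation}\label{eq:graph}
O^e=\{u\in\K(z)[Z] \mid u(\sigma z_1,\dots,\sigma z_n)=0
\text{ for all }\sigma\in\Gamma\}.
\end{equation}

\subsection{Rational invariants}

Fix a term order on $Z$. A monomial is \emph{standard} for an ideal if it is
not the leading monomial of any element of the ideal. We use two basic facts on
Gr\"obner bases \cite[Chapter~15]{eisenbud}. The standard monomials form a
basis of the quotient ring. When the coefficient field is enlarged, an ideal
keeps its reduced Gr\"obner basis and its dimension, and it is the contraction
of its extension.

Consider the subrings
\[ A=\K[z]\ \subset\ B=F[z]\ \subset\ \K(z). \]
The $z_i$ are in general not independent over $F$. Let $R$ be their ideal of
relations, that is, the kernel of the map $F[Z]\to B$, $Z\mapsto z$.

\begin{proposition}\label{prop:relations}
The ideal $O^e$ is generated by $R$.
\end{proposition}

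\begin{proof}
Let $\tau\in\Gamma$ act on the coefficients of polynomials in $Z$. Since
$(\tau u)(\sigma z)=\tau\bigl(u(\tau^{-1}\sigma z)\bigr)$, the ideal
\eqref{eq:graph} is stable under $\tau$. If $u$ is in its reduced Gr\"obner
basis, then $\tau u-u$ lies in $O^e$ and involves only standard monomials, so
it is zero. Thus $O^e$ is generated by $O^e\cap F[Z]$. For $u\in F[Z]$ we have
$u(\sigma z)=\sigma(u(z))$, so this intersection is $R$.
\end{proof}

This is the argument of \cite[Theorem~2.13]{hk05}, and in substance it is
Artin's lemma from Galois theory. The ideal of relations over a subfield was
studied by M\"uller-Quade and Steinwandt \cite{mqs99}. For finite groups,
Blum-Smith and Derksen \cite{bsd25} call $R$ the generic orbit ideal.

Now let $P$ be any ideal of $\K[Z]$, which we also regard as an ideal of $A$
through $Z\mapsto z$. By Proposition~\ref{prop:relations}, the ideal
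$I^e=O^e+P\,\K(z)[Z]$ is the extension of $I^G=R+P\,F[Z]$. Therefore
\begin{equation}\label{eq:quotient}
F[Z]/I^G=B/PB,\qquad \dim B/PB=\dim I^e,\qquad \dim B=s .
\end{equation}

Let $Q$ be the reduced Gr\"obner basis of $I^e$, and let
$r=(r_1,\dots,r_\kappa)$ list its non-leading coefficients. Putting an
indeterminate $y_i$ in the place of $r_i$ gives a set $Q_y$ of monic
polynomials in $Z$ over $\K[y]$. For $p,q\in A$, divide $p(Z)$ and $q(Z)$ by
$Q_y$, and call the remainders $\sum a_\alpha(y)Z^\alpha$ and
$\sum b_\alpha(y)Z^\alpha$. We say that $Q$ \emph{rewrites} $p/q$ if some
$b_\alpha(r)$ is nonzero and
\[ \frac pq=\frac{a_\alpha(r)}{b_\alpha(r)}
\qquad\text{whenever } b_\alpha(r)\neq0 . \]

\begin{theorem}\label{thm:coordinates}
The coefficients $r_i$ belong to $F$. The basis $Q$ rewrites an invariant $p/q$
if and only if $q\notin PB$.
\end{theorem}

\begin{proof}
The set $Q$ is also the reduced Gr\"obner basis of $I^G$, so $r_i\in F$.
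Substituting $r$ for $y$ in the two divisions shows that the $a_\alpha(r)$ and
the $b_\alpha(r)$ are the coordinates of $p$ and of $q$ in the $F$-basis of
$B/PB$ formed by the standard monomials. Thus some $b_\alpha(r)$ is nonzero
exactly when $q\notin PB$. With $f=p/q\in F$, the equality $p=fq$ gives
$a_\alpha(r)=f\,b_\alpha(r)$ for all $\alpha$.
\end{proof}

The comparison of normal forms is the one used in \cite{hk05,kemper16}. Taking
$P=0$ gives the first half of the theorem of Hubert and Kogan.

\begin{corollary}\label{cor:graph}
The reduced Gr\"obner basis of $O^e$ rewrites every rational invariant $p/q$,
in lowest terms or not. Its coefficients generate $F$ over $\K$.
\end{corollary}

\begin{example}\label{ex:scaling}
\textsc{Scaling.} Let $\K^*$ act on $\K^2$ by $(\lambda z_1,\lambda z_2)$. Then
$O^e=(Z_2-rZ_1)$ with $r=z_2/z_1$, so $F=\K(r)$ and $s=1$. For $Z_1<Z_2$ the
standard basis of $B$ consists of the powers of $z_1$. From $z_1z_2=r\,z_1^2$
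and $z_1^2+z_2^2=(1+r^2)\,z_1^2$ we read $z_1z_2/(z_1^2+z_2^2)=r/(1+r^2)$.
\end{example}

\section{Cross-section and denominators of invariants}
\label{sec:cross}

By Theorem~\ref{thm:coordinates} it remains to keep the denominators of
invariants out of $PB$ when $P$ defines a cross-section. We first state the
condition on $P$, then prove the theorem, and finally show that the condition
cannot be weakened.

\subsection{Admissible cross-section}

\begin{definition}\label{def:cross}
A prime ideal $P\subset\K[Z]$ of height $s$, with variety $\sva$, defines a
\emph{cross-section} if $I^e$ is radical and zero dimensional
\cite[Definition~3.1]{hk05}. Its \emph{degree} $d$ is the dimension of
$\K(z)[Z]/I^e$ over $\K(z)$. We call the cross-section \emph{admissible} if
$I^e\cap\K[Z]=P$, that is, if $PB\cap A=P$.
\end{definition}

In \cite{hk05} admissibility is treated as automatic (Proposition~3.4) and is
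invoked in the last line of the proof of Theorem~3.6. It is not automatic,
because $O^e$ describes the closure of the generic orbit.

\begin{example}\label{ex:counter}
\textsc{Scaling.} In Example~\ref{ex:scaling} take $P=(Z_1)$. Then
$I^e=(Z_1,Z_2)$, so $P$ defines a cross-section of degree one. The coefficients
of $Q=\{Z_1,Z_2\}$ generate $\K$ and not $\K(z_2/z_1)$. Theorem~3.6 of
\cite{hk05}, read literally, thus fails for this $P$, which is not admissible.
\end{example}

\subsection{Rewriting with a cross-section}

We use two textbook facts from dimension theory.
\begin{itemize}
\item[-] In a Noetherian ring, a prime that is minimal over an ideal with $m$
generators has height at most $m$ (Krull). Conversely, a prime of height $m$ is
minimal over an ideal with $m$ generators \cite[Chapter~10]{eisenbud}.
\item[-] For a prime ideal of a finitely generated domain over a field, height
and dimension add up to the dimension of the domain, which is its transcendence
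degree \cite[Chapter~13]{eisenbud}.
\end{itemize}

\begin{lemma}\label{lem:krull}
Let $P$ define an admissible cross-section, and let $f=p/q\in F$ with $p,q\in A$
relatively prime. Then $q\notin P$.
\end{lemma}

\begin{proof}
Suppose that $q\in P$. Then also $p=fq\in PB\cap A=P$. The primes of height one
in $A$ are principal, so every prime containing $p$ and $q$ has height at least
two. Hence $P/(p,q)$ has height $m\le s-2$, and $P$ is minimal over an ideal
$(p,q,t_1,\dots,t_m)$ of $A$.

The ideal $PB$ does not meet the multiplicative set $A\setminus P$, so it lies
in a prime $\fm$ of $B$ with $\fm\cap A=P$. Choose a prime $\fn\subset\fm$ that
is minimal over $(q,t_1,\dots,t_m)B$. By Krull's theorem its height is at most
$s-1$. But $\fn$ contains $p=fq$, so
$(p,q,t_1,\dots,t_m)\subset\fn\cap A\subset P$, and therefore $\fn\cap A=P$.
Thus $\fn\supset PB$. By \eqref{eq:quotient}, $\fn$ is then a maximal ideal of
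the $s$-dimensional domain $B$, and its height is $s$. This is a contradiction.
\end{proof}

The idea of writing a function in lowest terms and applying Krull's theorem
comes from the classical proof of Zariski's main theorem over a factorial
variety \cite[Chapter~III, \S9]{mumford}. We have not seen it applied to
cross-sections.

\begin{theorem}\label{thm:main}
Let $P$ define an admissible cross-section, and let $Q$ be the reduced
Gr\"obner basis of $I^e$ for any term order. Then $Q$ rewrites every rational
invariant given in lowest terms, and $F=\K(r_1,\dots,r_\kappa)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:krull} the denominator is not in $P=PB\cap A$, so
Theorem~\ref{thm:coordinates} applies.
\end{proof}

The proof does not use the assumption that $I^e$ is radical.

\subsection{Scope of the hypothesis}

The next two propositions are not needed for Theorem~\ref{thm:main}. The first
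shows that cross-sections in the geometric sense are admissible. By the axioms
of an action, $\bz'$ is in the orbit of $\bz$ exactly when $\bz$ is in the
orbit of $\bz'$. Its hypothesis therefore holds whenever generic orbits meet
$\sva$. We write $A_P$ for the localization of $A$ at $P$.

\begin{proposition}\label{prop:dense}
Let $P$ be a prime ideal such that the orbits of the points of $\sva$ have a
dense union. Then $F\subset A_P$ and $PB\cap A=P$.
\end{proposition}

\begin{proof}
Let $f=p/q\in F$. By density there are $\bl\in\gva$ and $\bz\in\sva$ such that
$g(\bl,\bz)$ is defined and is not a zero of $q$. Then
$f=p(g(\bl,z))/q(g(\bl,z))$ is regular at $\bz$, so $f\in A_P$. Hence
$B\subset A_P$, and $PB\cap A\subset PA_P\cap A=P$.
\end{proof}

The inclusion $F\subset A_P$ is the conclusion of Lemma~\ref{lem:krull}. For
these cross-sections, then, the theorem needs no dimension theory at all. The
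argument is a pointwise form of Kemper's observation that the denominators of
an invariant form a stable ideal \cite[Section~1]{kemper16}. In this form it
needs no stable ring and applies to rational actions.

The second proposition shows that Theorem~\ref{thm:main} covers every case in
which the statement of \cite[Theorem~3.6]{hk05} is true.

\begin{proposition}\label{prop:sharp}
Let $P$ define a cross-section. If $Q$ rewrites every rational invariant given
in lowest terms, then the cross-section is admissible.
\end{proposition}

\begin{proof}
All denominators below are taken in lowest terms. By
Theorem~\ref{thm:coordinates}, $PB$ contains no denominator of an invariant.
Since $I^e$ is radical, $PB$ is an intersection of primes $\fn_1,\dots,\fn_k$.

Suppose that each $\fn_i$ contains the denominator $q_i$ of an invariant $f_i$.
Write $f_i=w_i/w$, where $w$ is the least common multiple of the $q_i$. No
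irreducible factor of $w$ divides all the $w_i$. For each such factor, the
$c\in\K^k$ for which it divides $\sum c_iw_i$ therefore form a proper subspace.
As $\K$ is infinite, some invariant $\sum c_if_i$ has denominator $w$. But
$w\in\bigcap\fn_i=PB$, a contradiction.

So there is an $i$ such that $P'=\fn_i\cap A$ contains no denominator. Then
$F\subset A_{P'}$, and $F$ embeds over $\K$ in the fraction field of $A/P'$.
Since $\trdeg_F\K(z)=\dim B=s$, we get
\[ \dim A/P'\ \ge\ \trdeg_\K F\ =\ n-s\ =\ \dim A/P. \]
Together with $P\subset PB\cap A\subset P'$, this forces $P=PB\cap A=P'$.
\end{proof}

\section{Replacement invariants}
\label{sec:repl}

Hubert and Kogan also rewrite invariants by substituting for $z$ a zero of
$I^e$ with coordinates in the algebraic closure $\overline F$
\cite[Section~4.1]{hk05}. We derive this property from Lemma~\ref{lem:krull}.
Call a zero $\xi\in\overline F^{\,n}$ of $I^e$ \emph{generic} if the ideal of
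its relations over $\K$ is exactly $P$.

\begin{theorem}\label{thm:repl}
Let $P$ define an admissible cross-section of degree $d$. Then $I^e$ has a
generic zero, and every generic zero $\xi$ satisfies $f(\xi)=f(z)$ for all
$f\in F$. The field $\K(\xi)\cong\K(\sva)$ is an extension of $F$ of degree at
most $d$. The degree is $d$ if and only if $I^G$ is prime, and in that case all
zeros are generic.
\end{theorem}

\begin{proof}
By \eqref{eq:quotient}, the zeros are the images of $z$ under the
$F$-homomorphisms $B/PB\to\overline F$, and $B/PB$ has dimension $d$ as a
vector space over $F$. The prime $\fm\supset PB$ with $\fm\cap A=P$ from the
proof of Lemma~\ref{lem:krull} exists by admissibility alone. An $F$-embedding
of $B/\fm$ in $\overline F$ gives a generic zero.

Let $\xi$ be a generic zero and let $f=p/q$ be in lowest terms. The equality
$p=fq$ maps to $p(\xi)=f\,q(\xi)$, and $q(\xi)\neq0$ by Lemma~\ref{lem:krull}.
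Hence $f(\xi)=f$, and so $\K(\xi)=F(\xi)$. This field is a quotient of $B/PB$.
It has degree $d$ exactly when $B/PB$ is itself a field, that is, when $I^G$ is
prime. In that case every zero has $PB\cap A=P$ as its ideal of relations over
$\K$.
\end{proof}

The restriction to generic zeros, which is absent from
\cite[Section~4.1]{hk05}, is necessary.

\begin{example}
\textsc{Scaling.} In Example~\ref{ex:scaling} take $P=(Z_2-Z_1^2)$. Then
$Q=\{Z_2-rZ_1,\ Z_1^2-rZ_1\}$, and the zeros are $(r,r^2)$ and $(0,0)$. The
first is generic, so the cross-section is admissible. Substituting it in
$z_2/z_1$ returns $r$, whereas $z_2/z_1$ is undefined at the second zero. Here
$d=2$, although $\K(\sva)$ has degree one over $F$.
\end{example}

\section{Further examples}
\label{sec:ex}

The first example is a rational action that is not polynomial. It is a reduced
form of the last example of \cite{hk05}.

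\begin{example}
\textsc{Curvature.} In characteristic zero, let the rotation group
$\lambda_1^2+\lambda_2^2=1$ act on the first two derivatives of a plane curve by
\[ g_1=\frac{\lambda_2+\lambda_1z_1}{\lambda_1-\lambda_2z_1},\qquad
   g_2=\frac{z_2}{(\lambda_1-\lambda_2z_1)^3}. \]
With $r=z_2^2/(1+z_1^2)^3$ we have $O^e=\bigl(Z_2^2-r(1+Z_1^2)^3\bigr)$. For
$P=(Z_1)$ the basis is $Q=\{Z_1,\ Z_2^2-r\}$. The zero $(0,\sqrt r)$ is
generic, so the cross-section is admissible. Thus $F=\K(r)$, and
$f(z_1,z_2)=f(0,\sqrt r)$ for every invariant $f$.
\end{example}

The second example shows that Lemma~\ref{lem:krull} reaches cross-sections to
which arguments by density of orbits do not apply.

\begin{example}\label{ex:fixed}
\textsc{Fixed line.} Let $\K^*$ act on $\K^2$ by $(\lambda z_1,z_2)$, and take
$P=(Z_1)$. Then $I^e=(Z_1,\ Z_2-z_2)$ and $I^e\cap\K[Z]=P$, so
Theorem~\ref{thm:main} applies and gives $F=\K(z_2)$. Every point of $\sva$ is
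fixed, so the orbits through $\sva$ are not dense, as the proof in \cite{hk05}
would need. Nor is $I^e$ tame in the sense of \cite{kemper16}, since the
intersection of the translates of $(z_1)$ is not zero.
\end{example}

\end{document}
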